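\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\aT}{\mathfrak{a}_T}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\cat}{{}^\smallfrown}
\DeclareMathOperator{\dom}{dom}
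\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\Spl}{Spl}

\title{Sacks-indestructible partitions of the Baire space without CH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fischer and Schembecker constructed under CH a partition of the Baire space into compact sets which survives all countably supported iterations and products of Sacks forcing. We obtain such a partition from $\fd=\aleph_1$, with no restriction on the continuum. In particular, one may exist even though no partition into compact sets has size $\aleph_1$.
Further, we obtain one from $\fd=\cov(\cE)=\fc$, and from $\non(\cM)=\aleph_1$ together with $\fc\leq\aleph_2$. Whether ZFC suffices remains open.
\end{abstract}

\maketitle

\section{Introduction}

Given a partition of $\omega^\omega$ into compact sets, we may reinterpret its pieces in a forcing extension. They stay disjoint, and we say that the partition \emph{survives} if they still cover the space. Equivalently, the trees of the pieces remain a maximal almost disjoint family of finitely splitting trees (a maximal a.d.f.s.\ family). We call a partition \emph{universally Sacks-indestructible} if it survives every countably supported iteration and every countably supported product of Sacks forcing.

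Let us recall what is known. The least size $\aT$ of a partition of $\omega^\omega$ into compact sets is at least $\fd$. Miller \cite{miller} showed that any such partition can be destroyed by a proper forcing, and his forcing is $\omega^\omega$-bounding \cite{spinas}. Its iteration gives a model of $\fd=\aleph_1<\aT=\aleph_2$. In the other direction, Newelski \cite{newelski} forced a partition which survives products of Sacks forcing. Answering a question of his, Fischer and Schembecker proved:

\begin{theorem*}[\cite{FS}]
CH implies that there is a universally Sacks-indestructible partition of $\omega^\omega$ into compact sets.
\end{theorem*}

In \cite{FS2} they showed that, for many types of families of reals, it is enough to survive the countable product of Sacks forcing. Their constructions there again use CH, and we know of no weaker hypothesis for partitions in the literature. Recently, Pelayo-G\'omez \cite{pelayo} obtained from $\fd=\aleph_1$ a mad family of size $\aleph_1$ which survives every $\omega^\omega$-bounding forcing. By Miller's results, neither the size nor the class of forcings carries over to partitions.

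Our main result is the following (see Theorems \ref{thm.d}, \ref{thm.cov} and \ref{thm.non}). Here $\cov(\cE)$ is the least number of closed null sets which cover $2^\omega$.

\begin{theorem*}
Each of the following implies that there is a universally Sacks-indestructible partition of $\omega^\omega$ into compact sets:
\begin{enumerate}
\item $\fd=\aleph_1$;
\item $\fd=\cov(\cE)=\fc$, which holds for instance if $\cov(\cM)=\fc$;
\item $\non(\cM)=\aleph_1$ and $\fc\leq\aleph_2$.
\end{enumerate}
\end{theorem*}

Each hypothesis is strictly weaker than CH. The theorem applies to the Cohen, random, Hechler, Sacks, Silver and rational perfect set models. It also applies to Miller's model above, where no recursion adding countably many pieces in each of $\omega_1$ steps can produce a partition. Since $\cov(\cM),\cov(\cN)\leq\cov(\cE)$, we get:

\begin{corollary*}
If $\fc\leq\aleph_2$, then a universally Sacks-indestructible partition exists, except possibly when $\cov(\cM)=\cov(\cN)=\aleph_1$ and $\fd=\non(\cM)=\aleph_2$.
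\end{corollary*}

We do not know whether the hypotheses can be dropped altogether (see Question \ref{question}).

The task is to find a partition such that every continuous function on $(2^\omega)^\omega$ sends some product of perfect sets into one piece. Under CH, each new piece has to avoid countably many old ones. Without CH it has to avoid uncountably many, which under (2) can be done directly. For (1) and (3) we use two kinds of coding. First, a compact set may be coded by its own splitting levels, which makes it easy to avoid. Second, a function may be coded by each of its values on a suitable product of perfect sets. This reserves room for the function in advance: a piece which takes up too much of that room is enlarged, so that it takes care of the function itself.

Some ingredients have predecessors. The passage from continuous functions to names is that of \cite{FS}, which builds on \cite{fschr}. Separating perfect sets by their splitting levels goes back at least to Simon \cite{simon}, and disjoint refinements for a single Sacks real are studied in \cite{repicky}. Treating a compact family of tasks at once and reserving room for it is also the theme of \cite{pelayo}.

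Section 2 reduces the problem to a statement about continuous functions. Sections 3 and 4 develop the two kinds of coding in ZFC. In Section 5 we combine them to prove (1), and in Section 6 we prove (2) and (3).

\section{Preliminaries}

For distinct $x,y\in2^\omega$ let $\Delta(x,y)$ be the first place where they differ. For $S\subseteq2^\omega$ let $S\rs n=\{y\rs n\mid y\in S\}$. The numbers $\Delta(x,y)$ for distinct $x,y\in S$ are the \emph{splitting levels} of $S$. An infinite set has infinitely many of them. We write $\cC$ for the Polish space of continuous functions $2^\omega\to2^\omega$, and $Q$ for the set of eventually zero sequences. We identify $\omega^\omega$ with $2^\omega\setminus Q$.

Fix a partition of $\omega$ into infinite sets $A_0,A_1,\dots$, and use it to identify $2^\omega$ with $(2^\omega)^\omega$. Also fix $\nu\in\omega^\omega$ which takes every value infinitely often.

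\begin{definition}
A \emph{pattern} is a finite or infinite sequence $w$ of symbols $0,1,*$. An \emph{instance} of $w$ is obtained by replacing each star by $0$ or $1$. For finite $w$ let $[w]$ be the set of reals which extend an instance of $w$. A \emph{cube} is the set of instances of an infinite pattern with infinitely many stars in each $A_i$.
\end{definition}

Every cube is a product of perfect sets. Whenever we build a pattern star by star, we put the $k$-th star into $A_{\nu(k)}$, so that infinitely many stars yield a cube. For a cube $C$, matching each $A_i$ with the stars of $C$ in $A_i$ gives a homeomorphism $e_C\colon2^\omega\to C$, which maps the cubes exactly onto the subcubes of $C$. Thus, statements about $2^\omega$ transfer to any cube. Density and openness of a family of cubes refer to inclusion, as in forcing. A continuous function on a cube is \emph{free} if it is constant on no subcube. Its fibres are then nowhere dense.

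\begin{lemma}\label{basic}
Let $D$ be a cube.
\begin{enumerate}
\item Let $N$ be a countable elementary submodel of a large $H(\theta)$ with $D\in N$. There is a subcube $C$ of $D$ such that, for every $\cD\in N$ which is dense open below $D$, the cube $C$ is a finite union of cubes, each contained in a member of $\cD\cap N$.
\item Every comeager subset of $D$ contains a subcube. Hence, every Borel set contains or misses a subcube of $D$, and every Borel function from $D$ to a Polish space is continuous on a subcube.
\item Let $f$ be a free function from $D$ to a metric space and let $b\in\omega^\omega$ with $b\geq2$. There are subcubes $C_r$ for $r\in\prod_kb(k)$ and numbers $\varepsilon_k>0$ such that $f[C_r]$ and $f[C_{r'}]$ have distance at least $\varepsilon_k$ whenever $r\rs k\neq r'\rs k$. In particular, for every set of size less than $\fc$, some $f[C_r]$ misses it.
\end{enumerate}
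\end{lemma}

\begin{proof}
We may assume $D=2^\omega$. For (1), list the relevant families as $\cD_k$. Suppose we have a cube in $N$, with $k$ of its stars declared permanent. Go through the $2^k$ assignments of bits to these stars, each time shrinking the rest of the pattern, in $N$, so that the cube given by the assignment lies in $\cD_k$. Then declare a further star in $A_{\nu(k)}$ permanent. The intersection of the resulting cubes is as required.

For (2), let $U_k$ be dense open sets. At stage $k$ add a star to the current finite pattern $w$, and then append bits, for one instance after another, until $[w]\subseteq U_k$.

For (3), we build finite patterns $w_u$ for $u\in\prod_{i<k}b(i)$ with pairwise disjoint compact images $f[[w_u]]$. Given these, make $b(k)$ copies of each and add a star to every copy. As the fibres of $f$ are nowhere dense, any two instances of different copies can be extended to have disjoint images. Append bits to do this for all pairs in turn.
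\end{proof}

We refer to (1) as \emph{fusion}. It implies that, given countably many dense open families, some subcube is a finite union of members of each of them.

\begin{definition}
A family $\cP$ of subsets of $2^\omega$ \emph{catches} $f\in\cC$ if there is a cube $C$ such that $f[C]$ is a singleton or is contained in a member of $\cP$. We call $\cP$ \emph{complete} if it consists of pairwise disjoint $F_\sigma$ sets, $Q\in\cP$, and $\cP$ catches every $f\in\cC$.
\end{definition}

\begin{lemma}\label{finish}
Let $\cP$ be a family of fewer than $\fc$ many $F_\sigma$ sets which does not catch $f$. Let $C$ be a cube such that $f[C]\cap K$ is countable for all but countably many $K\in\cP$. Then $f[C']\cap\bigcup\cP=\emptyset$ for some subcube $C'$ of $C$.
\end{lemma}

\begin{proof}
A closed set which contains no cube is nowhere dense in $C$. So the exceptional members of $\cP$ have meager preimages in $C$, and we avoid them by Lemma \ref{basic}(2). Fewer than $\fc$ points remain, and we avoid those by Lemma \ref{basic}(3).
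\end{proof}

The next lemma is the last step of the proof in \cite{FS}, adapted to $F_\sigma$ sets.

\begin{lemma}\label{reduction}
If there is a complete family, then there is a universally Sacks-indestructible partition of $\omega^\omega$ into compact sets.
\end{lemma}

\begin{proof}
Every $F_\sigma$ subset of $2^\omega$ is a disjoint union of countably many compact sets. Split each member other than $Q$ in this way, and add the uncovered points as singletons. This gives a partition of $\omega^\omega$ into compact sets. By the Baire category theorem, every continuous $f\colon2^\omega\to\omega^\omega$ maps some cube into one piece.

Consider a countably supported iteration or product of Sacks forcing, without loss of generality of infinite length, with generic reals $s_\alpha$. Let $p$ force $\dot x\in\omega^\omega$. By \cite[Lemma 4]{fschr} there are $q\leq p$, an enumeration $\langle\sigma_k\mid k<\omega\rangle$ of $\dom(q)$ and a continuous $f\colon(2^\omega)^\omega\to\omega^\omega$ with
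\[
q\Vdash\dot x=f(\langle\dot e_k(s_{\sigma_k})\mid k<\omega\rangle),
\]
where $\dot e_k$ names the canonical homeomorphism from $[q(\sigma_k)]$ onto $2^\omega$. Choose a cube $\prod_kP_k$ which $f$ maps into a piece $K$; this inclusion is absolute. Let $r(\sigma_k)$ be the tree of $\dot e_k^{-1}[P_k]$. Then $r\leq q$ and $r\Vdash\dot x\in K$.
\end{proof}

\section{Closed sets coded by their splitting levels}

We first explain how to control the splitting levels of the image of a cube. Let $f\in\cC$ be free. For $s,s'\in2^n$ write $s\sim_fs'$ if $f(s\cat x)=f(s'\cat x)$ for all $x$.

\begin{definition}
A \emph{modulus} of $f$ is a strictly increasing $g\in\omega^\omega$ such that for all $n$:
\begin{enumerate}
\item[(M1)] $f(x)\rs n$ depends only on $x\rs g(n)$;
\item[(M2)] if $s,s'\in2^n$ and $s\not\sim_fs'$, then $\Delta(f(s\cat x),f(s'\cat x))<g(n)$ for some $x$;
\item[(M3)] if $s\in2^n$, then $f(s\cat x)\rs g(n)$ is not constant in $x$;
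\item[(M4)] $[n,g(n))$ meets $A_{\nu(k)}$ for every $k\leq n$.
\end{enumerate}
We always write $G=g\circ g$, and exponents denote iteration.
\end{definition}

Every free $f\in\cC$ has a modulus, and any strictly increasing function pointwise above a modulus is again one.

Given patterns of a common length $n$, a \emph{step} appends bits to each of them up to length $G(n)$. By (M1), the extended instances decide $f\rs g(n)$. By (M2), one step can make two given instances $s\not\sim_fs'$ of a pattern decide different values. By (M3), one step can make a given instance decide a value different from a prescribed one. In particular, it can separate given instances of two different patterns, even if these are used for two different functions with modulus $g$.

A finite pattern $w$ is \emph{settled} if for any two instances $s,s'$, either $s\sim_fs'$, or there is $\ell$ with $\Delta(f(s\cat x),f(s'\cat x'))=\ell$ for all $x,x'$. Let $\Spl(w)$ be the set of these $\ell$. A pattern with $k$ stars can be settled in at most $4^k$ steps. Appending bits to a settled pattern keeps it settled and does not change $\Spl(w)$.

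\begin{lemma}\label{levels}
\
\begin{enumerate}
\item If $w\subseteq w'$ are settled and all new stars of $w'$ are at positions $\geq g(L)$, then all elements of $\Spl(w')\setminus\Spl(w)$ are $\geq L$.
\item If a cube $C$ is given by the union of settled patterns $w_0\subseteq w_1\subseteq\cdots$, then every splitting level of $f[C]$ lies in some $\Spl(w_k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A new level comes from instances $s\cat v$ and $s'\cat v'$ of $w'$, where $s\sim_fs'$ are instances of $w$. Then $f(s'\cat v'\cat x)=f(s\cat v'\cat x)$, and $s\cat v'\cat x$ agrees with $s\cat v\cat x$ below $g(L)$. This gives (1). For (2), a splitting level $\ell$ lies in $\Spl(w_k)$ as soon as $|w_k|\geq g(\ell+1)$.
\end{proof}

\begin{definition}
An \emph{interval system} $\cI$ consists of numbers $0=\ell_0<\ell_1<\cdots$ and, for each $k$, a partition of $[\ell_k,\ell_{k+1})$ into non-empty intervals $I_{k,a,t}$, indexed in a fixed order by $a\subseteq2^{\ell_k}$ and $t\in2^k$. We call these intervals the $k$-th \emph{group}. For $x\in2^\omega$ let $\cK_x(\cI)$ consist of the non-empty closed $S\subseteq2^\omega$ such that, for all $k$, every splitting level of $S$ in $[\ell_k,\ell_{k+1})$ lies in $I_{k,S\rs\ell_k,x\rs k}$. Let $\cK(\cI)=\bigcup_x\cK_x(\cI)$.
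\end{definition}

The relation $S\in\cK_x(\cI)$ is closed in $(S,x)$, so $\cK(\cI)$ is compact in the Vietoris topology. It contains all singletons. Its key property is immediate from the definition:
\begin{itemize}
\item[(R)] If $S\in\cK_x(\cI)$ and $S'\in\cK_{x'}(\cI)$ have a common splitting level $\geq\ell_k$, then $S\rs\ell_k=S'\rs\ell_k$ and $x\rs k=x'\rs k$.
\end{itemize}
Hence, $S\cap S'$ is finite unless $S=S'$ and $x=x'$.

\begin{lemma}\label{rigid}
Let $\cI_n$ for $n<\omega$ be interval systems and let $\cA\subseteq\bigcup_n\cK(\cI_n)$ have size less than $\fc$. For every cube $D$ and continuous $f\colon D\to2^\omega$ there is a subcube $C$ such that $f[C]\cap S$ is finite for all but countably many $S\in\cA$.
\end{lemma}

\begin{proof}
By fusion it suffices to consider a single $\cK=\cK(\cI)\supseteq\cA$ and $D=2^\omega$, and to find $C$ with at most one exception. If $f$ maps a cube into a member of $\cK$, then that cube works by (R). So assume that $f^{-1}[S]$ is nowhere dense and contains no cube, for every $S\in\cK$. In particular, $f$ is free.

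We build settled patterns $w_u$ with $k$ stars for $u\in2^k$, starting from the empty pattern. In round $k$ we make two copies of each pattern and treat the $2^{k+1}$ copies one after another. Let $w$ be the copy under treatment.

For each $n\in A_{\nu(k)}$ with $n\geq|w|$, extend $w$ by zeros, put a star at $n$, and settle the result to get $w^n$. The set $\Lambda_n=\Spl(w^n)\setminus\Spl(w)$ has at most $J=4^{k+1}$ elements, and by Lemma \ref{levels} these tend to infinity with $n$. Choose $S^n_1,\dots,S^n_J\in\cK$ so that every element of $\Lambda_n$ which is a splitting level of some member of $\cK$ is a splitting level of some $S^n_i$. Along a subsequence, each $S^n_i$ converges to some $S_i\in\cK$.

Append bits to all the \emph{other} copies $w'$ so that $f[[w']]$ misses $\bigcup_iS_i$. By compactness there is $m$ such that $f[[w']]\rs\ell_m$ misses $\bigcup_iS_i\rs\ell_m$ for all of them. Take $n$ in the subsequence so large that $\Lambda_n\cap\ell_m=\emptyset$ and $S^n_i\rs\ell_m=S_i\rs\ell_m$ for all $i$. Replace $w$ by $w^n$. By (R) we have achieved:
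\begin{itemize}
\item[($*$)] If $S\in\cK$ has a splitting level in $\Lambda_n$, then $S$ misses $f[[w']]$ for all other copies $w'$.
\end{itemize}

For $\rho\in2^\omega$ let $C_\rho$ be the cube given by $\bigcup_kw_{\rho\rs k}$. Suppose that $S\in\cK$ and $S\cap f[C_\rho]$ is infinite. By Lemma \ref{levels}(2), $S$ has splitting levels which were introduced along $\rho$ in arbitrarily late rounds. By ($*$), $S$ misses $f[C_{\rho'}]$ for all $\rho'\neq\rho$. Thus, each $S\in\cA$ rules out at most one $\rho$, and some $C_\rho$ is as required.
\end{proof}

\section{Complete families from decoders}

\begin{definition}
A \emph{decoder} is a pair $(S,h)$ of a Borel set $S\subseteq2^\omega$ and a Borel function $h\colon S\to\cC$. It \emph{reproduces} $f\in\cC$ if there is a cube $C$ such that $f[C]\subseteq S$ and $h(y)=f$ for all $y\in f[C]$.
\end{definition}

\begin{proposition}\label{main}
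Let $\kappa$ be a cardinal of uncountable cofinality and let $\langle(S_\delta,h_\delta)\mid\delta<\kappa\rangle$ be decoders such that:
\begin{enumerate}
\item[(H1)] every free $f\in\cC$ is reproduced by one of them;
\item[(H2)] for every $\eta<\kappa$ and $f\in\cC$ there is a cube $C$ such that $f[C]\cap S_\delta$ is countable for all but countably many $\delta<\eta$.
\end{enumerate}
Then there is a complete family.
\end{proposition}

\begin{proof}
Applying (H2) to the functions $f\circ e_D$, we see that the cubes in (H2) are dense, also for functions defined only on a cube.

Split the coordinates of $(2^\omega)^\omega$ into infinitely many infinite sets. This gives projections $\pi_n\colon2^\omega\to2^\omega$ such that $z\mapsto\langle\pi_n(z)\mid n<\omega\rangle$ is a homeomorphism onto $(2^\omega)^\omega$ which takes the cubes exactly to the products of cubes. A \emph{term} is a continuous function $\tau$ from a cube to $2^\omega$ such that $\tau(z)$ depends on only finitely many $\pi_n(z)$.

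Enumerate $\cC=\{f_j\mid0<j<\fc\}$ and let $K_0=Q$. We construct pairwise disjoint, possibly empty, $F_\sigma$ sets $K_j$. Write $\cP_j=\{K_i\mid i<j\}$. For $j>0$ we also choose $\delta_j<\kappa$, a countable $\Gamma_j\subseteq\delta_j$ and a countable $\Phi_j\subseteq\cC$, with the sets $\Phi_j$ pairwise disjoint, such that:
\begin{enumerate}
\item[(a)] $K_j\subseteq\bigcup_{\gamma\in\Gamma_j}h_\gamma^{-1}[\Phi_j]$;
\item[(b)] for every $\gamma<\delta_j$, either $K_j\cap S_\gamma$ is countable, or $\cP_{j+1}$ catches every function in $h_\gamma[K_j\cap S_\gamma]$;
\item[(c)] $\cP_{j+1}$ catches $f_j$.
\end{enumerate}
By (c), the sets $K_j$ will form a complete family. Suppose that we are at stage $j>0$, and let $\Phi=\bigcup_{0<i<j}\Phi_i$. Note that $|\Phi|<\fc$.

\smallskip
\noindent\emph{Claim 1. If $\cP_j$ does not catch $f\in\cC$, then $f[C]\cap\bigcup\cP_j=\emptyset$ for some cube $C$.}

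As $f$ is free, some $(S_\delta,h_\delta)$ reproduces it on a cube $C$. If $\delta_i>\delta$, then $f[C]\cap K_i$ is countable. Otherwise $K_i\cap S_\delta$ would be uncountable and $f\in h_\delta[K_i\cap S_\delta]$, so $f$ would be caught by (b).

It remains to consider those $i$ with $\delta_i\leq\delta$. By (H2), shrink $C$ so that
\[
\Gamma=\{\gamma<\delta\mid f[C]\cap S_\gamma\text{ is uncountable}\}
\]
is countable. For $\gamma\in\Gamma$, the subcubes $D$ for which $h_\gamma[f[D]\cap S_\gamma]$ contains at most one element of $\Phi$ are dense. Indeed, by Lemma \ref{basic}(2) we may assume that $f[D]\subseteq S_\gamma$ and that $h_\gamma\circ f$ is continuous on $D$. This function is either constant on a subcube, or it misses $\Phi$ on a subcube by Lemma \ref{basic}(3). By fusion, there is a subcube $C'$ of $C$ for which
\[
\Psi=\Phi\cap\bigcup_{\gamma\in\Gamma}h_\gamma[f[C']\cap S_\gamma]
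\]
is countable. Only countably many $\Phi_i$ meet $\Psi$. If $\delta_i\leq\delta$ and $\Phi_i\cap\Psi=\emptyset$, then by (a) the set $f[C']\cap K_i$ is contained in the countable set $\bigcup_{\gamma\in\Gamma_i\setminus\Gamma}(f[C]\cap S_\gamma)$. Now Lemma \ref{finish} proves the claim.

\smallskip
Call a term \emph{good} if its range misses $\bigcup\cP_j$ and is contained in $h_\gamma^{-1}[\{\varphi\}]$ for some $\gamma<\kappa$ and some $\varphi\in\cC\setminus\Phi$.

\smallskip
\noindent\emph{Claim 2. Every term $\tau$ has a restriction to a subcube which is constant, or has range in a member of $\cP_j$, or is good.}

If the first two options fail, then $\tau$ is free, and by Claim 1 we may assume that its range misses $\bigcup\cP_j$. Lemma \ref{basic}(3) gives $\fc$ subcubes $E$ with disjoint images, so $\varphi=\tau\circ e_E\notin\Phi$ for one of them. If $\varphi$ is reproduced on the cube $C$, then $\tau\rs e_E[C]$ is good. This proves the claim.

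\smallskip
Let $N$ be a countable elementary submodel which contains $f_j$, the sequence of decoders, the projections and the construction so far. Let $C^*$ be a cube given by fusion for $N$. Define
\[
K_j=\bigcup\{\tau[C^*\cap\dom(\tau)]\mid\tau\in N\text{ is a good term}\},
\]
and let $\Gamma_j=N\cap\kappa$, $\delta_j=\sup\Gamma_j$ and $\Phi_j=(N\cap\cC)\setminus\Phi$. Then $K_j$ is an $F_\sigma$ set disjoint from the earlier ones, and (a) holds by elementarity.

Below we apply the choice of $C^*$ to families which are dense open below the domain of a term. This is possible since adding all cubes disjoint from that domain makes such a family dense open. In particular, Claim 2 yields:
\begin{itemize}
\item[($\dagger$)] If $\tau\in N$ is a term and $z\in C^*\cap\dom(\tau)$, then there is a cube $E$ with $z\in E\subseteq\dom(\tau)$ such that $\tau[E]$ is a singleton or is contained in a member of $\cP_{j+1}$.
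\end{itemize}
Applying ($\dagger$) to $f_j\circ\pi_0$ gives (c).

For (b), first let $\gamma\in N\cap\kappa$ and $y\in K_j\cap S_\gamma$. Write $y=\tau(z)$ with $\tau\in N$ good and $z\in C^*$. By Lemma \ref{basic}(2) and the choice of $C^*$, there is a cube $D\in N$ with $z\in D\subseteq\dom(\tau)$ such that $\tau[D]\subseteq S_\gamma$ and $h_\gamma\circ\tau$ is continuous on $D$. Choose $n$ such that $\tau$ does not depend on $\pi_n$, and define a term $\tau'\in N$ on $D$ by
\[
\tau'(x)=h_\gamma(\tau(x))\bigl(\pi_n(x)\bigr).
\]
Let $E$ be given by ($\dagger$) for $\tau'$ and $z$. Replacing $\pi_n(z)$ by any point of the cube $\pi_n[E]$ gives a point $x\in E$ with $\tau(x)=y$. So the function $h_\gamma(y)$ maps $\pi_n[E]$ into $\tau'[E]$, and is therefore caught by $\cP_{j+1}$.

Finally, let $\gamma<\delta_j$ with $\gamma\notin N$. Choose $\eta\in N$ with $\gamma<\eta<\kappa$, and let $\tau\in N$ be good. By (H2), $C^*\cap\dom(\tau)$ is covered by finitely many subcubes $D\in N$ of $\dom(\tau)$ for which $\{\delta<\eta\mid\tau[D]\cap S_\delta\text{ is uncountable}\}$ is countable. Each such set belongs to $N$, so it is a subset of $N$ and omits $\gamma$. Hence, $K_j\cap S_\gamma$ is countable.
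\end{proof}

\section{A Sacks-indestructible partition from $\fd=\aleph_1$}

We now construct decoders whose domains are thin and are coded by their splitting levels. For $f\in\cC$ let $f^{[\ell]}$ be the function $x\mapsto f(x)\rs\ell$. There are only countably many such functions.

Given a strictly increasing $g$ with $g(0)>0$, let $\cI_g$ be the interval system in which every interval of the $k$-th group has the form
\[
[\,i,\ G^{16^{k+1}+1}(i)\,).
\]
Note that $\ell_{k+1}\geq g(\ell_k)\geq g(k)$ in this system.

\begin{lemma}\label{support}
Let $x\in2^\omega$ and let $p\subseteq\cC$ be a non-empty set of free functions with modulus $g$. Suppose that, with $\ell_k$ as in $\cI_g$,
\[
|\{f^{[\ell_{k+1}]}\mid f\in p\}|\leq k+1\quad\text{for all }k.
\]
Then there is a decoder $(S,h)$ which reproduces every $f\in p$, such that $S\in\cK_x(\cI_g)$ and $|S\rs g(k)|\leq4^{k+1}$ for all $k$.
\end{lemma}

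\begin{proof}
Divide $p$ into at most $k+1$ many \emph{$k$-classes} according to $f^{[\ell_{k+1}]}$. To each $k$-class $u$ we assign a pattern $w_u$ of length $g(\ell_k)$ with $k$ stars. For $f\in u$, each instance $s$ of $w_u$ decides $f\rs\ell_k$, and we call the value $f_k(s)$. We require:
\begin{enumerate}
\item[(i)] if $f\in u$ and $s,s'$ are instances of $w_u$ with $f_k(s)=f_k(s')$, then $s\sim_fs'$;
\item[(ii)] values $f_k(s)$ coming from different $k$-classes are different.
\end{enumerate}
Let $a_k$ be the set of all values $f_k(s)$, so $|a_k|\leq(k+1)2^k$. There is just one $0$-class, and its pattern consists of zeros.

Given stage $k$, let $[i,i')=I_{k,a_k,x\rs k}$. For each $(k+1)$-class $v$ pick a representative $f_v$, and let $u$ be the $k$-class containing $v$. Extend $w_u$ to length $G(i)$ by zeros and one star, placed in $[g(i),G(i))$ by (M4). Together, the new patterns have at most $(k+2)2^{k+1}\leq4^{k+1}$ instances. Spend one step on each pair of instances, separating them with respect to the representatives unless they belong to the same $v$ and are $\sim_{f_v}$-equivalent. The patterns now have a length $n\leq i'$, and all separations occur below $i'$.

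If $f\in v$, then $f^{[\ell_{k+2}]}=f_v^{[\ell_{k+2}]}$ and $g(n)\leq\ell_{k+2}$. So the separations hold for $f$ as well, and by (M2) so do the equivalences. Pad with zeros to length $g(\ell_{k+1})$ to obtain $w_v$. Then (i) and (ii) hold for $k+1$, even with the values restricted to $i'$.

For $f\in p$ let $C_f$ be the cube given by the patterns of its classes. Let $S$ be the closure of $\bigcup_{f\in p}f[C_f]$. Then $S\rs\ell_k=a_k$, so $|S\rs g(k)|\leq|a_{k+1}|\leq4^{k+1}$.

To see that $S\in\cK_x(\cI_g)$, suppose that $\ell=\Delta(f(z),f'(z'))\in[\ell_k,\ell_{k+1})$, where $z\in C_f$ and $z'\in C_{f'}$. Let $[i,i')$ be as above. By (ii), $f$ and $f'$ lie in the same $k$-class, so $\ell=\Delta(f(z),f(z'))$. By (i), the initial segments of $z$ and $z'$ of length $g(\ell_k)$ are $\sim_f$-equivalent. Both are followed by zeros up to $g(i)$, so $\ell\geq i$. If $\ell\geq i'$, then the stronger form of (ii) puts $f$ and $f'$ into the same $(k+1)$-class. The stronger form of (i) then gives $z\rs g(\ell_{k+1})\sim_fz'\rs g(\ell_{k+1})$, so $\ell\geq\ell_{k+1}$, a contradiction. Thus, $\ell\in[i,i')$.

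Finally, for $y\in S$ the node $y\rs\ell_k$ determines a $k$-class by (ii), and with it a function $f^{[\ell_{k+1}]}$. These classes decrease with $k$, so the functions cohere to some $h(y)\in\cC$. The function $h$ is continuous, and $h(y)=f$ for $y\in f[C_f]$.
\end{proof}

We use Bartoszy\'nski's characterization of $\cof(\cN)$; see \cite[Chapter 2]{BJ}. Let $H\geq1$ tend to infinity. A \emph{slalom} of width $H$ is a sequence of sets $\varphi(k)\subseteq\omega$ with $|\varphi(k)|\leq H(k)$. It \emph{captures} $r\in\omega^\omega$ if $r(k)\in\varphi(k)$ for almost all $k$. Then $\cof(\cN)$ is the least number of such slaloms needed to capture all of $\omega^\omega$. Closing under finite changes, we may replace ``almost all'' by ``all''. Recall also that $\cof(\cN)$ has uncountable cofinality.

\begin{theorem}\label{thm.d}
If $\fd=\aleph_1$, then there is a universally Sacks-indestructible partition of $\omega^\omega$ into compact sets.
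\end{theorem}

\begin{proof}
Fix strictly increasing positive functions $g_\beta$ for $\beta<\omega_1$ such that every function is pointwise below some $g_\beta$ and eventually below all but countably many $g_\beta$. For this, take a scale and add all constants to its members. Let $\kappa=\cof(\cN)$.

For each $\beta$, the free functions with modulus $g_\beta$ are covered by at most $\kappa$ sets $p$ as in Lemma \ref{support}, using slaloms of width $k+1$. List all these sets, with repetitions if necessary, as $p_\delta$ for $\delta<\kappa$, where $p_\delta$ belongs to $\beta(\delta)$. Choose distinct reals $x_\delta$, and let $(S_\delta,h_\delta)$ be given by Lemma \ref{support} for $p_\delta$, $x_\delta$ and $g_{\beta(\delta)}$. Then (H1) holds. By Proposition \ref{main} and Lemma \ref{reduction}, it remains to verify (H2).

Let $\eta<\kappa$ and $f\in\cC$. We may assume that $\eta$ is uncountable and $f$ is free. There is $b\geq2$ such that no $|\eta|$ slaloms of width $4^{k+1}$ capture all of $\prod_kb(k)$. Otherwise, as $\fd\leq|\eta|$, all of $\omega^\omega$ would be captured by $|\eta|<\cof(\cN)$ slaloms. By Lemma \ref{basic}(3), choose cubes $C_r$ for $r\in\prod_kb(k)$ and numbers $n_k$ such that $f[C_r]\rs n_k$ and $f[C_{r'}]\rs n_k$ are disjoint whenever $r(k)\neq r'(k)$.

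Let $B$ be the countable set of $\beta$ for which $g_\beta(k)<n_k$ infinitely often. For $\delta<\eta$ with $\beta(\delta)\notin B$, put
\[
\varphi_\delta(k)=\{r(k)\mid f[C_r]\cap S_\delta\neq\emptyset\}.
\]
Then $|\varphi_\delta(k)|\leq|S_\delta\rs n_k|\leq4^{k+1}$ for almost all $k$. So some $r$ is captured by none of the $\varphi_\delta$, and $f[C_r]$ misses all these $S_\delta$.

The remaining sets $S_\delta$ with $\delta<\eta$ lie in $\bigcup_{\beta\in B}\cK(\cI_{g_\beta})$, and there are fewer than $\fc$ of them. By Lemma \ref{rigid}, the image of some subcube of $C_r$ has finite intersection with all but countably many of these sets. By (R) and the choice of the $x_\delta$, an infinite set equals $S_\delta$ for at most one $\delta$ with a given $\beta(\delta)$. Thus, only countably many \emph{indices} are exceptional, and (H2) follows.
\end{proof}

\section{Models with a large dominating number}

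We begin with the case in which old pieces can be avoided directly. The first part of the proof is a version of Eggleston's theorem \cite{eggleston} on perfect rectangles in sets of positive measure.

\begin{theorem}\label{thm.cov}
If $\fd=\cov(\cE)=\fc$, then there is a universally Sacks-indestructible partition of $\omega^\omega$ into compact sets.
\end{theorem}

\begin{proof}
We use addition modulo $2$ and the usual measure $\mu$ on $2^\omega$. For an increasing sequence of numbers $n_k\in A_{\nu(k)}$, let $Z$ be the set of reals which vanish outside $\{n_k\mid k<\omega\}$. Every translate of $Z$ is a cube.

A closed set $F_0$ of positive measure contains a cube. Indeed, let $1_n$ be the $n$-th unit vector. As $\mu(F\triangle(F+1_n))\to0$ for every closed $F$, we may choose the $n_k$ so that each $F_{k+1}=F_k\cap(F_k+1_{n_k})$ has positive measure. Then $r+Z\subseteq F_0$ for any $r\in\bigcap_kF_k$.

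Next, given fewer than $\fc$ closed null sets, some cube misses them all. Since $\fd=\fc$, we may choose the $n_k$ so that each of these sets $F$ satisfies $|F\rs n_k|\leq4^{-k}2^{n_k}$ for infinitely many $k$. For these $k$ we have $\mu(F+Z)\leq2^{-k}$, so $F+Z$ is closed and null. Take $r$ outside all the sets $F+Z$. Then $r+Z$ is as required.

Now start from $\{Q\}$ and go through $\cC$ in order type $\fc$, adding compact sets. If $f$ is not yet caught, then the preimages of the points of $Q$ and of the compact sets chosen so far contain no cube, so they are null. Choose a cube $C$ which misses them, and add $f[C]$. The resulting family is complete.
\end{proof}

For the last theorem we use a dichotomy. Call a family $\cO$ of closed subsets of $2^\omega$ \emph{rich} if for all $\rho\in2^\omega$ and $F\in\omega^\omega$ there is $O\in\cO$ such that $\rho\in O$ and, for infinitely many $m$, the set $O$ has no splitting level in $[m,F(m))$.

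\begin{lemma}\label{rich}
If there is a rich family of size at most $\aleph_1$, then there is a complete family.
\end{lemma}

\begin{proof}
It suffices to reproduce all free $f\in\cC$ by $\aleph_1$ decoders, since (H2) is trivial for $\kappa=\omega_1$.

For each free $f$ choose a modulus $g_f$. Let $\rho_f\in2^\omega$ record, at positions fixed in advance, the reals $f(s\cat0^\omega)$ for $s\in2^{<\omega}$ and the graph of $g_f$. Fix a strictly increasing $R$ such that $\rho_f\rs R(n)$ always records $g_f\cap(n\times n)$ and $f(s\cat0^\omega)\rs n$ for all $|s|\leq n$. For $O$ in the rich family let $p=\{f\mid\rho_f\in O\}$. If $O$ is finite, then so is $p$, and each $f\in p$ is reproduced by a decoder with constant value $f$. So let $O$ be infinite, with splitting levels $m_0<m_1<\cdots$. We construct one decoder for $O$.

Divide $p$ into \emph{$t$-classes} according to $\rho_f\rs m_{t+1}$. This string is determined by $\rho_f\rs(m_t+1)$, so there are at most $2^{m_t+1}$ of them. We proceed in stages $t$. At any moment there is a current level $L$, and each $f\in p$ has a current pattern of length at most $L$, which is common to its class. Initially, all patterns are empty. The \emph{nodes} of $f$ at level $n$ are the strings $f(s\cat0^\omega)\rs n$, where $s$ is an instance of its pattern.

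At the start of stage $t$ set $L=m_t$. A $t$-class $u$ with pattern $w$ \emph{can act at level $L'$}, where $L<L'\leq m_{t+1}$, if there is an extension $w'$ of $w$ of length at most $L'$ such that:
\begin{enumerate}
\item[(i)] $w'$ extends $w$ by zeros, then one star, then bits, and the position of this star is at least $g_f(L)$ for all $f\in u$;
\item[(ii)] no node at level $L'$ of a member of $u$, computed from $w'$, is a node at level $L'$ of a member of $p\setminus u$.
\end{enumerate}
As long as some class which has not yet acted in this stage can act, let one act with the least possible $L'$. That is, replace its pattern by $w'$ and replace $L$ by $L'$. To this action associate the clopen set $U$ of all $y$ such that $y\rs L'$ is now a node of a member of $u$.

If $f$ acts infinitely often, its patterns define a cube $C_f$. By (i), at any moment, $f(z)\rs L$ is a node of $f$ for all $z\in C_f$. So by (ii), for any action, $f[C_f]\subseteq U$ if $f\in u$, and $f[C_f]\cap U=\emptyset$ otherwise. Given $y\in2^\omega$, collect the strings which define the acting classes, for all actions with $y\in U$. Let $y\in S$ if their union is a real which records the values $\varphi(s\cat0^\omega)$ of some $\varphi\in\cC$, and then let $h(y)=\varphi$. The function $\varphi\mapsto\langle\varphi(s\cat0^\omega)\mid s\in2^{<\omega}\rangle$ is a continuous injection, so $S$ and $h$ are Borel by the Lusin--Souslin theorem. This decoder reproduces every $f$ which acts infinitely often.

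It remains to show that every free $f$ acts infinitely often for some $O$, unless $\rho_f$ lies in a finite member of the family. Let $g=g_f$ and put
\[
\Theta(L)=G^{8^{L+1}+1}(L),\qquad F(m)=R\bigl(\Theta^{2^{m+1}}(m)\bigr).
\]
Choose $O$ for $\rho_f$ and $F$ by richness, and assume that it is infinite. As $F$ is increasing, $m_{t+1}\geq F(m_t)$ for infinitely many $t$. We show that $f$ acts at each such stage.

Suppose that its class $u$ has not yet acted and that $R(\Theta(L))\leq m_{t+1}$. Then all members of $u$ have the same value $g(L)$. Also, members of any one class have the same nodes at level $\Theta(L)$, for any pattern of length at most $\Theta(L)$. Representatives of the other classes contribute at most $2^{2L+1}$ reals $f'(s\cat0^\omega)$. Extend the pattern of $f$ to length $G(L)$ by zeros and a star in $[g(L),G(L))$. It now has at most $2^{L+1}$ instances, and in at most $8^{L+1}$ steps we separate each of them from each of those reals. Thus, $u$ can act at level $\Theta(L)$.

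Hence, each action which precedes that of $u$ raises $L$ to at most $\Theta(L)$. There are fewer than $2^{m_t+1}$ such actions, so the inequality $R(\Theta(L))\leq m_{t+1}$ persists until $u$ acts.
\end{proof}

\begin{theorem}\label{thm.non}
If $\non(\cM)=\aleph_1$ and $\fc\leq\aleph_2$, then there is a universally Sacks-indestructible partition of $\omega^\omega$ into compact sets.
\end{theorem}

\begin{proof}
By Lemma \ref{rich} we may assume that no family of size at most $\aleph_1$ is rich. As $\fb\leq\non(\cM)$, there is an unbounded $\leq^*$-increasing sequence $\langle d_\beta\mid\beta<\omega_1\rangle$. An interval system is determined by the sequence of lengths of its intervals, so the systems form a copy of the Baire space. Fix a non-meager set $\{\cI_\beta\mid\beta<\omega_1\}$ of them.

\smallskip
\noindent\emph{Claim. For every free $f\in\cC$ there are $\beta$ and a cube $C$ such that $f[C]\in\cK(\cI_\beta)$ and $|f[C]\rs d_\beta(m)|\leq2^m$ for all $m$.}

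Let $g$ be a modulus of $f$. Call a group \emph{long} if all its intervals $[i,i')$ satisfy $i'\geq G^{4^{i+1}+1}(i)$. Comeager many systems have infinitely many long groups, so some $\cI_\beta$ does. Given a settled pattern $w$ with $m$ stars, choose a long group $k$, later than those used before, with $\ell_k$ above $|w|$, $d_\beta(m)$ and $\Spl(w)$. Let $a$ be the set of all $f(s\cat0^\omega)\rs\ell_k$ for instances $s$ of $w$, and let $[i,i')=I_{k,a,0^k}$. Extend $w$ to length $G(i)$ by zeros and a star in $[g(i),G(i))$, and settle it in at most $4^{m+1}\leq4^{i+1}$ steps. By Lemma \ref{levels}, the new splitting levels lie in $[i,i')$. The final cube $C$ satisfies $f[C]\rs\ell_k=a$ and $|a|\leq2^m$ at each of these stages, which proves the claim.

\smallskip
Start from $\{Q\}$ and go through $\cC$ in order type $\fc$, adding sets $K_i$ as in the claim, with indices $\beta_i$. At any stage at most $\aleph_1$ sets have been added. Suppose that $f$ is not yet caught. By Lemma \ref{basic}(3), choose cubes $C_\rho$ for $\rho\in2^\omega$ and numbers $n_k$ such that $f[C_\rho]\rs n_k$ and $f[C_{\rho'}]\rs n_k$ are disjoint whenever $\rho\rs k\neq\rho'\rs k$. Let $O_i$ be the closure of $\{\rho\mid f[C_\rho]\cap K_i\neq\emptyset\}$. Then $|O_i\rs k|\leq|K_i\rs n_k|$.

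Let $\rho$ and $F$ witness that the family of the sets $O_i$ is not rich. We may assume that $F$ is increasing and $F(m)>m$. Put $k_m=F^{2^m}(m)$. For all $\beta$ outside a countable set $B$, we have $d_\beta(m)\geq n_{k_m}$ for infinitely many $m$. If $\beta_i\notin B$, then for these $m$ the set $O_i$ has fewer than $2^m$ splitting levels below $k_m$. So one of the intervals $[F^t(m),F^{t+1}(m))$ with $t<2^m$ contains none. Hence, $\rho\notin O_i$, and $f[C_\rho]$ misses $K_i$.

The remaining $K_i$ lie in $\bigcup_{\beta\in B}\cK(\cI_\beta)$. By Lemmas \ref{rigid} and \ref{finish}, the image of some subcube $D$ of $C_\rho$ misses $Q$ and all the $K_i$. Apply the claim to $f\circ e_D$ and add the resulting set. In the end we obtain a complete family, and Lemma \ref{reduction} applies.
\end{proof}

Lemma \ref{rigid} handles only countably many interval systems at a time, and this is why Theorems \ref{thm.d} and \ref{thm.non} need a cardinal characteristic to equal $\aleph_1$. Our hypotheses fail, for example, in the Laver model.

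\begin{question}\label{question}
Does ZFC prove that there is a universally Sacks-indestructible partition of $\omega^\omega$ into compact sets?
\end{question}

\begin{thebibliography}{99}

\bibitem{BJ} T. Bartoszy\'nski and H. Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{eggleston} H. G. Eggleston, \emph{Two measure properties of Cartesian product sets}, Quart. J. Math. Oxford (2) 5 (1954), 108--115.

\bibitem{FS} V. Fischer and L. Schembecker, \emph{Partitions of the Baire space into compact sets}, arXiv:2312.09994.

\bibitem{FS2} V. Fischer and L. Schembecker, \emph{Universally Sacks-indestructible combinatorial families of reals}, arXiv:2312.10000.

\bibitem{fschr} V. Fischer and D. Schrittesser, \emph{A Sacks indestructible co-analytic maximal eventually different family}, arXiv:1811.05574.

\bibitem{miller} A. W. Miller, \emph{Covering $2^\omega$ with $\omega_1$ disjoint closed sets}, The Kleene Symposium, North-Holland, 1980, 415--421.

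\bibitem{newelski} L. Newelski, \emph{On partitions of the real line into compact sets}, J. Symbolic Logic 52 (1987), 353--359.

\bibitem{pelayo} J. de J. Pelayo-G\'omez, \emph{$\fd=\omega_1$ implies $\mathfrak{a}=\omega_1$}, arXiv:2610.00639.

\bibitem{repicky} M. Repick\'y, \emph{Perfect sets and collapsing continuum}, Comment. Math. Univ. Carolin. 44 (2003), 315--327.

\bibitem{simon} P. Simon, \emph{Sacks forcing collapses $\fc$ to $\fb$}, Comment. Math. Univ. Carolin. 34 (1993), 707--710.

\bibitem{spinas} O. Spinas, \emph{Partition numbers}, Ann. Pure Appl. Logic 90 (1997), 243--262.

\end{thebibliography}

\end{document}
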